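\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\Imag}{Im}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\Div}{div}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mE}{\mathcal{E}}
\newcommand{\mN}{\mathcal{N}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\const}{\mathrm{const}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Nonexistence for the $Q'$-curvature]{Nonexistence of contact forms with constant $Q'$-curvature in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct compact, embeddable, locally spherical pseudo-Einstein three-manifolds which carry no contact form of constant $Q'$-curvature. On these manifolds the $P'$-operator is nonnegative with trivial kernel, and the total $Q'$-curvature is that of the standard sphere. Thus the existence theorem of Case, Hsiao and Yang is sharp. The two main steps are a gluing formula for the Green's function of $P'$ on a connected sum and a concentration argument which excludes every critical point of the $II$-functional.
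\end{abstract}
\maketitle

\section{Introduction}

On a closed four-manifold, the Paneitz operator and the $Q$-curvature play the roles that the Laplacian and the Gauss curvature play on a surface, and one looks for a conformal metric with $Q$ constant. Normalize $Q$ so that its integral over the round sphere is $16\pi^2$, and suppose that the Paneitz operator annihilates only constants. Chang and Yang~\cite{CY95} found such a metric by minimization when the operator is nonnegative and $\int Q<16\pi^2$. Djadli and Malchiodi~\cite{DM} found one whenever $\int Q$ is not a positive multiple of $16\pi^2$. At the exceptional values, existence has been proved under further conditions involving the Green's function~\cite{AN,LLL}.

The corresponding objects in CR geometry are the $P'$-operator and the $Q'$-curvature. They were found on the sphere by Branson, Fontana and Morpurgo~\cite{BFM}, in dimension three by Case and Yang~\cite{CY13}, and in all dimensions by Hirachi~\cite{Hir}. Let $(M^3,T^{1,0},\theta)$ be a compact pseudo-Einstein manifold and let $\mP$ be its space of CR pluriharmonic functions. The pseudo-Einstein contact forms are the forms $\widehat\theta=e^u\theta$ with $u\in\mP$, and
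\[ e^{2u}\widehat Q'=Q'+P'u \mod \mP^\perp . \]
The total $Q'$-curvature is a multiple of the Burns--Epstein invariant~\cite{BE,CY13}, and it equals $16\pi^2$ on the standard sphere. As in~\cite{CHYnote,CHY}, we regard $P'$ and $Q'$ as taking values in $C^\infty(M)/\mP^\perp$. In particular, \emph{constant $Q'$-curvature} means constant modulo $\mP^\perp$, which is weaker than being pointwise constant. The contact forms with this property correspond to the critical points on $\mP$ of
\[ II[u]=\int_M u\,P'u+2\int_M Q'u-\Bigl(\int_M Q'\Bigr)\log\Bigl(\frac1{\Vol(M)}\int_M e^{2u}\Bigr). \]

Case, Hsiao and Yang~\cite{CHYnote,CHY} proved that $II$ has a smooth minimizer if $M$ is embeddable, $P'\geq0$, $\ker P'=\bR$ and
\begin{equation}\label{eq:sub}
 \int_M Q'\,\theta\wedge d\theta<16\pi^2 .
\end{equation}
Maalaoui~\cite{Maa} studied the prescribed curvature problem in the same range. Minimizers also exist on the standard sphere~\cite{BFM}. When the scalar curvature and the CR Paneitz operator are nonnegative, the sphere is the only manifold for which~\eqref{eq:sub} fails~\cite{CY13}. Since every compact strictly pseudoconvex CR three-manifold has a contact form of constant scalar curvature~\cite{Gam,GY,JL}, one may hope that~\eqref{eq:sub} is only a limitation of the method, and that constant $Q'$-curvature can always be achieved. We show that this is false.

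\begin{thm}\label{thm:main}
There are compact, embeddable, locally spherical pseudo-Einstein three-manifolds $(M^3,T^{1,0},\theta)$, of infinitely many diffeomorphism types, such that
\[ P'\geq0,\qquad \ker P'=\bR,\qquad \int_M Q'\,\theta\wedge d\theta=16\pi^2, \]
and such that no pseudo-Einstein contact form on $M$ has constant $Q'$-curvature.
\end{thm}

To our knowledge, these are the first compact pseudo-Einstein manifolds, in any dimension, on which the constant $Q'$-curvature problem has no solution. The obstruction does not come from the kernel of $P'$ or from local CR curvature. Nor is it determined by the value of $\int Q'$: the circle bundle $M[1]$ of Section~\ref{sec:blocks} has the three displayed properties and has constant $Q'$-curvature. We do not treat higher dimensions or larger multiples of $16\pi^2$.

\begin{cor}
The theorem of Case, Hsiao and Yang becomes false if equality is allowed in~\eqref{eq:sub}. This remains so if one assumes that $M$ is locally spherical and asks only for a critical point of $II$.
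\end{cor}

Our examples are connected sums of circle bundles over hyperbolic surfaces. To a central bundle with total $Q'$-curvature $16\pi^2$ we attach one bundle with a large excess of $Q'$-curvature and many bundles with a small deficit. The excess creates a high, smooth peak in the effective weight of the equation. An identity of Kazdan--Warner type~\cite{KW} shows that a solution must place a definite amount of volume away from the peak. Since the weight is exponentially smaller there, the solution must concentrate. Concentration is possible only at a point where the regular part of the Green's function is critical and its horizontal Hessian is not positive definite. On our manifolds all such points lie at the peak.

Several ingredients have classical models. Connected sums of spherical CR manifolds go back to Burns and Shnider~\cite{BS}, and our gluing formula is patterned on the sewing of Riemann surfaces~\cite{Yam}. For mean field equations on surfaces, the role of the second derivatives of the weight at a concentration point was found in~\cite{CL,DJLW}. We also use the Jensen inequality argument of Brezis and Merle~\cite{BM} and the symmetrization of Senba and Suzuki~\cite{SS}. The new difficulty is that the equation holds only modulo $\mP^\perp$, so that it is nonlocal and solutions cannot simply be patched. We overcome this by showing that the flux through a neck is well defined (Lemma~\ref{lem:flux}).

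Section~\ref{sec:bg} collects background. Section~\ref{sec:blocks} describes the circle bundles, and Section~\ref{sec:glue} glues them. Section~\ref{sec:conc} studies concentration on the Heisenberg group. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}.

\section{Some pseudohermitian geometry}\label{sec:bg}

We use the conventions of~\cite[Section~2]{CHY}, except that we multiply $P'u$, $Q'$ and the CR Paneitz operator $Pv$ by $dV=\theta\wedge d\theta$ and regard them as $3$-forms. We write $\Xi\equiv\Xi'$ if $\int f(\Xi-\Xi')=0$ for all $f\in\mP$. The operator $P$ is real, formally self-adjoint and independent of $\theta$, and it annihilates $\mP$. Hence $Pv\equiv0$ for all $v$. If $\widehat\theta=e^\Upsilon\theta$ and $u\in\mP$, then
\begin{equation}\label{eq:trans}
 \widehat P'u=P'u+P(\Upsilon u),\qquad \widehat Q'=Q'+P'\Upsilon+\tfrac12P(\Upsilon^2).
\end{equation}
The second formula requires $\theta$ to be pseudo-Einstein and $\Upsilon\in\mP$. Both are local~\cite{CY13}. In particular, $\mE(u,v)=\int u\,P'v$ does not depend on the contact form. Subtracting $2Pu=0$ from the formula for $P'u$ in~\cite{CHY} removes the torsion term and gives
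\begin{equation}\label{eq:pprime}
 P'u=\bigl(2\Delta_b^2u-2T^2u-4\Real\nabla^1(R\nabla_1u)+\mathcal Wu\bigr)\,dV ,\qquad u\in\mP .
\end{equation}
Here $\mathcal W$ is a first-order horizontal operator which vanishes wherever $\theta$ is pseudo-Einstein. If the torsion vanishes and $R$ is constant, then $Q'=R^2\,dV$ and $Pv=(\Delta_b^2+T^2)v\,dV$.

A \emph{$(2,0)$-form} is a multiple of $\theta\wedge\theta^1$. Its wedge product with the differential of a CR function is zero. A \emph{primitive} of a $3$-form $\Xi$ is a $(2,0)$-form $\lambda$, possibly with a distribution coefficient, such that $d\lambda=\Xi$. The divergence form of $P$ says that $Pv$ has the primitive
\[ \eta_v=4i\,(\nabla_1\nabla_1\nabla^1v+iA_{11}\nabla^1v)\,\theta\wedge\theta^1 . \]

Let $\bH=\{(z,w)\in\bC^2:\Imag w=|z|^2\}$ be the Heisenberg group, with $t=\Real w$ and $\theta_\bH=dt+2\Imag(\bar z\,dz)$. For $x=(z,w)$ and $y=(z',w')$ put
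\[ \psi(x,y)=-i(w-\bar w')-2z\bar z' . \]
On $\bH$, the function $d=|\psi|^{1/2}$ is the left-invariant Kor\'anyi metric. We write $B_r(p)$ for its balls, $B_r=B_r(0)=\{|w|<r^2\}$ and $\|x\|=d(x,0)$. We also set $D_r=\{|z|<r,\ |w|<r\}\subset\bC^2$, so that $D_1\cap\bH=B_1$. For $\eps>0$, the involution $\iota(z,w)=(i\eps z/w,-\eps^2/w)$ satisfies
\begin{equation}\label{eq:inv}
 \psi(\iota x,\iota y)=\frac{\eps^2\psi(x,y)}{w\bar w'},\qquad \iota^*\theta_\bH=\frac{\eps^2}{|w|^2}\theta_\bH .
\end{equation}
The form $\theta_\bH/|w|$ is $\iota$-invariant and pseudo-Einstein, and it has $R\geq0$; see~\cite[Section~5]{CHY}.

\begin{lem}\label{lem:flux}
Let $A=\{a<|w|<b\}\subset\bH$, and let $\chi$ be a smooth function of $|w|$ with $d\chi$ compactly supported in $A$. Let $F$ be a smooth CR function on $A$. If a $3$-form $\Xi$ on $A$ has a primitive $\lambda$, then
\[ \Fl(\Xi)=-\Real\int_AF\,d\chi\wedge\lambda \]
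does not depend on the choice of $\lambda$.
\end{lem}

\begin{proof}
Let $\lambda$ be a closed $(2,0)$-form, so that $F\lambda$ is closed too. The map $w$ from $A$ to the planar annulus $\{a<|w|<b\}$ is proper. Hence $I(\varphi)=\int F\lambda\wedge\varphi(w)\,d\bar w$ is a distribution on that annulus. Since $\lambda\wedge dw=0$, we have $I(\partial_{\bar w}\varphi)=\int F\lambda\wedge d\varphi=0$. Thus $I$ is holomorphic. It vanishes where $\Imag w<0$, so $I=0$. In particular, $\int F\lambda\wedge d\chi=I(\partial_{\bar w}\chi)=0$.
\end{proof}

\section{Circle bundles over hyperbolic surfaces}\label{sec:blocks}

From now on $\Lambda$ is a large integer, and
\[ N=2\Lambda^4,\qquad \eps=\Lambda^{-20}. \]
The letters $c,C$ denote positive constants independent of $\Lambda$, and $o(1)$ refers to $\Lambda\to\infty$.

Fix a closed hyperbolic surface $\Sigma=\mathbb D/\Gamma$ of genus two. For a positive half-integer or integer $\kappa$, let $\Gamma_\kappa\subset\Gamma$ define a cyclic cover of degree $\kappa N$. Automorphisms of $\mathbb D$ act on $\mathbb D\times\bC$ by $\gamma(\zeta,v)=(\gamma\zeta,\gamma'(\zeta)^{N/2}v)$. This action preserves the kernel
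\[ \phi(x,y)=\frac{v\bar v'}{(1-\zeta\bar\zeta')^N},\qquad x=(\zeta,v),\quad y=(\zeta',v'). \]
If $\ell$ is the hyperbolic distance from $\zeta$ to $\zeta'$, then
\begin{equation}\label{eq:cosh}
 |\phi(x,y)|^2=\phi(x,x)\phi(y,y)\cosh^{-2N}(\ell/2).
\end{equation}
Let $M[\kappa]$ be the boundary of the disc bundle $\{\phi(x,x)\leq1\}/\Gamma_\kappa$, with contact form $\theta=\Imag\partial\log\phi(x,x)$. Its Reeb field is $\partial/\partial\arg v$, its torsion vanishes, and $d\theta=iN(1-|\zeta|^2)^{-2}d\zeta\wedge d\bar\zeta$. Hence
\[ R=-2/N,\qquad \Vol(M[\kappa])=4\pi^2\kappa N^2,\qquad \int Q'=16\pi^2\kappa . \]
Define
\[ K(x,y)=-\sum_{\gamma\in\Gamma_\kappa}\log\bigl(1-\phi(x,\gamma y)\bigr),\qquad G=4\Real K,\qquad G\tau=\int G(\cdot,y)\,d\tau(y). \]
The next lemma identifies $G/32\pi^2$ as the Green's function of $P'$. The spectrum of $P'$ on such manifolds is computed in all dimensions in~\cite{Tak}.

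\begin{lem}\label{lem:green}
The kernel $K$ is positive semidefinite. Let $\tau$ be a real distribution on $M[\kappa]$ of total mass $\kappa$. On any open set where $\tau$ is smooth, $e^{G\tau/2}\theta$ is a smooth pseudo-Einstein contact form, and its $Q'$-curvature equals $16\pi^2\tau+PV$ for some distribution $V$.
\end{lem}

\begin{proof}
Decompose functions into weights, $Tu=iku$. In weight $k$ we have $-\Delta_b\geq|k|$. Equality holds exactly on CR functions if $k>0$, on their conjugates if $k<0$, and on constants if $k=0$. These functions therefore span both $\ker P$ and $\mP$. By the Bochner--Kodaira inequality, the nonzero spectrum of $P$ is bounded away from zero. Moreover, $P$ commutes with the elliptic operator $\Delta_b+T^2$. So every distribution which annihilates $\mP$ has the form $PV$.

By~\eqref{eq:pprime}, $P'$ acts on the weight $\pm k$ part of $\mP$ by $4k(k-1/N)$. For $k\geq1$, the orthogonal projection onto CR functions of weight $k$ has kernel
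\[ \frac{k-1/N}{4\pi^2}\sum_{\gamma\in\Gamma_\kappa}\phi(x,\gamma y)^k . \]
This is the Poincar\'e series of the Bergman kernel for the weight $(1-|\zeta|^2)^{kN-2}$; see~\cite{Bers}. Dividing by the eigenvalue and summing over $k$ gives $K/16\pi^2$. Hence $K$ is positive semidefinite, and $Q'+P'(G\tau/2)\equiv16\pi^2\tau$. Now apply~\eqref{eq:trans}.
\end{proof}

Given $p\in M[\kappa]$, move a lift of $p$ to $(\zeta,v)=(0,1)$ by an automorphism and a rotation of $v$. With $\xi=v^{1/N}$, set
\[ z=\frac{\sqrt{2N}\,\zeta}{1+\xi},\qquad w=2iN\,\frac{1-\xi}{1+\xi}. \]
These coordinates identify a neighborhood of $p$ with $D_1$, and $M[\kappa]$ with $\bH$ there. We call them the \emph{chart at $p$}, and write $D_r(p)$ and $B_r(p)$ for the corresponding sets. In particular, $M[\kappa]$ is locally spherical.

\begin{lem}\label{lem:est}
The following hold uniformly in $\kappa$ and $N$, for $N$ large.
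\begin{enumerate}
\item On $D_1(p)\times D_1(p)$ we have $K=-\log\psi+h$, where $h$ is holomorphic in $(x,\bar y)$ and
\[ h=\log\frac{\psi}{1-e^{-\psi}}+O(1/N). \]
Also, $\log(dV/dV_\bH)$ is the real part of a holomorphic function of size $O(1/N)$.
\item The terms of $K$ which come from all but the closest point of a $\Gamma$-orbit in $\mathbb D$ have sum $O(e^{-cN})$ on $D_1(p)\times D_1(q)$.
\item For each $r\in(0,1)$ there is $r'>0$ such that, if $p\notin B_r(q)$, then $K$ is holomorphic in $(x,\bar y)$ and bounded on $D_{r'}(p)\times D_{r'}(q)$. The bound depends only on $r$.
\item For any lift of $q$ there is $a\in\bC$ such that, on $D_1(p)$,
\[ \phi(x,q)=\phi_0\,e^{iw+2\bar az}+O(1/N),\qquad |\phi_0|=(1-2|a|^2/N)^{N/2}\leq e^{-|a|^2}, \]
where $\phi_0=\phi(p,q)$.
\end{enumerate}
\end{lem}

\begin{proof}
In the chart, $\phi=(1-\omega\psi/N)^N$ with
\[ \omega=\frac{(1+\xi)(1+\bar\xi')}{4(1-\zeta\bar\zeta')}=1+O(1/N), \]
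and $\theta=|(1+\xi)/2\xi|^2\theta_\bH$. Part (2) follows from~\eqref{eq:cosh}, because $\Gamma$-orbits are uniformly separated and grow at most exponentially. Since $|\psi|<4$ on $D_1\times D_1$, part (1) follows.

By~\eqref{eq:cosh}, $\phi$ is bounded on $D_1(p)\times D_1(q)$, so it has bounded derivatives near $(p,q)$. If $\phi(p,q)$ is close to $1$, then $p$ lies in the chart at $q$ and $|\psi(p,q)|$ is comparable to $|1-\phi(p,q)|$. This proves (3).

For (4), let $\zeta_q$ be the base point of the lift and take $a=\sqrt{N/2}\,\zeta_q$. Then $v(1-\zeta\bar\zeta_q)^{-N}=e^{iw+2\bar az}\bigl(1+O((1+|a|^2)/N)\bigr)$.
\end{proof}

In particular, on $M[\kappa]\times M[\kappa]$,
\begin{equation}\label{eq:Gbound}
 -C\leq G(x,y)\leq C+8\log^+\frac1{d(x,y)} .
\end{equation}
Here $d$ is measured in the chart at $x$, and is infinite if $y$ lies outside that chart. The distances in nearby charts are uniformly comparable.

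\section{The Green's function of a connected sum}\label{sec:glue}

Let $M_j=M[\kappa_j]$ for $0\leq j\leq2\Lambda+1$, where
\[ \kappa_0=1,\qquad \kappa_1=1+\Lambda,\qquad \kappa_j=\tfrac12\quad(j\geq2). \]
We write $\theta_j$, $dV_j$, $K_j$, $G_j$ for the objects of Section~\ref{sec:blocks}. For $j\geq1$ choose $q_j\in M_0$ and $q_j^*\in M_j$, such that the $q_j$ lie over distinct preimages of one point of $\Sigma$. We call these the \emph{gluing points}, and set $q^{**}=q$. Sums over $q\in M_j$ run over the gluing points of $M_j$. Define
\[ \beta_{q_j^*}=\kappa_j-1=-\beta_{q_j},\qquad \Phi_j=\sum_{q\in M_j}\beta_q\,G_j(\cdot,q). \]
Then $\kappa_j=1+\sum_{q\in M_j}\beta_q$ for every $j$, including $j=0$.

Let $M_j(r)$ be $M_j$ with the set $\{|w|\leq r\}$ removed from the chart at each gluing point. We form $M$ from the pieces $M_j(4\eps^2)$ by using $\iota$ to identify the \emph{neck} $\mN_q=\{4\eps^2<|w|<1/4\}$ at $q$ with the neck at $q^*$. The same identification glues the disc bundles. Thus $M$ is locally spherical and bounds a compact complex surface with strictly pseudoconvex boundary. It is therefore embeddable~\cite{Kohn}. The sets $M_j(\eps/2)$ cover $M$, the sets $M_j(\eps/4)$ overlap in the annuli $A_q=\{\eps/4<|w|<4\eps\}$, and $\sum_j\Vol(M_j)\leq C\Lambda^9$.

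For $q\in M_j$, let $M^q$ be the component of $M\setminus M_j(4\eps^2)$ which lies beyond the neck at $q$. A measure $\sigma$ on $M$ induces the measure
\[ \sigma_j=\sigma|_{M_j(4\eps^2)}+\sum_{q\in M_j}\sigma(M^q)\,\delta_q \]
on $M_j$, which has the same total mass.

Fix $r_0\in(0,1/4)$ smaller than the radius $r'$ that Lemma~\ref{lem:est}(3) assigns to $r=1/2$. Let $\alpha=\sum\alpha_{ab}z^aw^b$ be a bounded holomorphic function on $D_{r_0}$ with $\alpha(0)=0$, and let $\|\alpha\|$ be its supremum norm. For a gluing point $q\in M_j$ define
\[ E_q\alpha(x)=\sum_{a+b\geq1}\alpha_{ab}\,\frac{(i\eps)^a(-\eps^2)^b}{(2i)^a(a+b-1)!}\;\partial_{\bar z'}^a\partial_{\bar w'}^bK_j(x,y)\Big|_{y=q}. \]
At $y=0$ we have $\partial_{\bar z'}^a\partial_{\bar w'}^b(-\log\psi)=(2i)^a(a+b-1)!\,z^aw^{-a-b}$. So the term $-\log\psi$ of $K_j$ contributes exactly $\alpha\circ\iota$. By Lemma~\ref{lem:est} and Cauchy's estimates, $E_q\alpha$ is a CR function on $M_j(\eps/4)$ with two properties:
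\begin{itemize}
\item[(E1)] $E_q\alpha-\alpha\circ\iota$ extends holomorphically to $D_1(q)$, where it is $O(\eps\|\alpha\|)$.
\item[(E2)] For fixed $r$ and $p\notin B_r(q)$, the function $E_q\alpha$ is holomorphic and $O(\eps\|\alpha\|)$ on $D_{r'}(p)$.
\end{itemize}

\begin{prop}\label{prop:glue}
For every smooth probability measure $\sigma$ on $M$ there is a pseudo-Einstein contact form $\theta_\sigma$ on $M$ with $Q'\equiv16\pi^2\sigma$. On $M_j(\eps/4)$ its volume form is $e^{u_j}dV_j$, where
\begin{equation}\label{eq:uj}
 u_j=c_j+\Phi_j+G_j\sigma_j+\Real\sum_{q\in M_j}E_q\alpha_{q^*}
\end{equation}
for constants $c_j$ and functions $\alpha_q$ with $\|\alpha_q\|\leq C\Lambda$.
\end{prop}

\begin{proof}
\emph{Matching.} By Lemma~\ref{lem:est}, near $q\in M_j$ we have
\[ \Phi_j+G_j\sigma_j+\log(dV_j/dV_\bH)=S_q+\Real g_q, \]
where $g_q$ is holomorphic and $O(\Lambda)$ on $D_{r_0}$, and
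\[ S_q(x)=-4\int_{\mN_q}\log|\psi(x,y)|\,d\sigma(y)-4\bigl(\sigma(M^q)+\beta_q\bigr)\log|w| . \]
We have $\sigma(M^q)+\sigma(\mN_q)+\sigma(M^{q^*})=1$ and $\beta_{q^*}=-\beta_q$. So~\eqref{eq:inv} shows that $\iota^*(e^{S_{q^*}}dV_\bH)$ is a constant multiple of $e^{S_q}dV_\bH$.

For a family $\alpha=(\alpha_q)$ indexed by the gluing points, put
\[ L_q\alpha=\sum_{p\in M_j}E_p\alpha_{p^*}-\alpha_{q^*}\circ\iota . \]
By (E1) and (E2), this is holomorphic on $D_{r_0}$ and bounded by $C\Lambda\eps\max_p\|\alpha_p\|$. Hence the linear system
\begin{equation}\label{eq:fixed}
 \alpha_q=g_q+L_q\alpha-(g_q+L_q\alpha)(0)
\end{equation}
has a unique solution, and $\max_q\|\alpha_q\|\leq C\max_q\|g_q\|\leq C\Lambda$. For this solution,
\[ u_j+\log(dV_j/dV_\bH)=S_q+\Real(\alpha_q+\alpha_{q^*}\circ\iota)+\const\qquad\text{on }A_q . \]
So the volume forms on the two sides of $A_q$ differ by a constant factor. The pieces are arranged in a tree, so we can choose the $c_j$ to make them agree. The forms $e^{u_j/2}\theta_j$ then define a pseudo-Einstein contact form $\theta_\sigma$ on $M$.

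\emph{The curvature.} Let $f\in\mP(M)$. Each $A_q$ is simply connected, so $f=\Real F$ there for a CR function $F$. Let $\{\chi_j\}$ be a partition of unity subordinate to $\{M_j(\eps/4)\}$ which depends only on $|w|$ in each $A_q$. For an arbitrary family $\alpha$, define $u_j$ by~\eqref{eq:uj}, and let $\Xi_j^\alpha$ be the $Q'$-curvature of $e^{u_j/2}\theta_j$ minus $16\pi^2\sigma$. We claim that $\Xi_j^\alpha$ has a primitive on each $A_q$, and that
\begin{equation}\label{eq:claim}
 \int\chi_jf\,\Xi^\alpha_j=\sum_{q\in M_j}\Fl\bigl(\Xi^\alpha_j|_{A_q}\bigr),
\end{equation}
where the flux is formed with $F$ and $\chi_j$. This proves the proposition. Indeed, for the solution of~\eqref{eq:fixed} the forms $\Xi_j^\alpha$ agree on the overlaps. By Lemma~\ref{lem:flux}, the two fluxes through each $A_q$ then cancel when we sum over $j$.

Suppose first that the $\alpha_q$ are polynomials. Every derivative of positive order of a holomorphic function can be computed on $\bH$ by applying a differential operator to its real part. Hence $\Real E_q\alpha_{q^*}=G_j\tau_q$ for a real distribution $\tau_q$ which is supported at $q$ and annihilates constants. So $u_j=c_j+G_j\tau$, where $\tau$ has mass $\kappa_j$ and equals $\sigma$ on $M_j(\eps/4)$. By Lemma~\ref{lem:green}, $\Xi_j^\alpha=PV=d\eta_V$ there. Now $\int f\,P(\chi_jV)=0$, and
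\[ \chi_jPV-P(\chi_jV)=d(\chi_j\eta_V-\eta_{\chi_jV})-d\chi_j\wedge\eta_V . \]
The left side is real. The $(2,0)$-form in parentheses has compact support in $\bigcup A_q$, so its differential pairs to zero with $F$. This gives~\eqref{eq:claim}.

For general $\alpha$ we pass to the limit along Taylor polynomials, which converge uniformly on $D_{r_0/2}$. The left side of~\eqref{eq:claim} converges. It remains to give a primitive of $\Xi_j^\alpha-\Xi_j^0$ on $A_q$ which depends continuously on $\alpha$. Apply~\eqref{eq:trans} with background form $\theta_\bH$, whose $P'$-operator we denote by $P'_\bH$. Using also the covariance of $P'$ under $\iota$, we find
\[ \Xi_j^\alpha-\Xi_j^0=\tfrac12P'_\bH(\Real L_q\alpha)+\tfrac12\iota^*P'_\bH(\Real\alpha_{q^*})+Pv , \]
where $v\in C^\infty(A_q)$ depends continuously on $\alpha$. The last term has the primitive $\eta_v$. Finally, let $g$ be holomorphic near $0$. Since $\bar w=w-2iz\bar z$ on $\bH$, we can write
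\[ P'_\bH(\Real g)=k(z,\bar z,w)\,d\bar z\wedge dz\wedge dw, \]
with $k$ holomorphic in its three arguments on a fixed polydisc. Then $\bigl(\int_0^{\bar z}k(z,s,w)\,ds\bigr)dz\wedge dw$ is a primitive which depends continuously on $g$.
\end{proof}

\begin{prop}\label{prop:pos}
On $M$ we have $\int Q'=16\pi^2$, $\ker P'=\bR$ and $P'\geq0$.
\end{prop}

\begin{proof}
The first statement is immediate. The construction of $u_j$ is affine in $\sigma$, modulo constants. Taking differences and using~\eqref{eq:trans}, we obtain for every smooth signed measure $\tau$ of mass zero a function $U_\tau\in\mP$ with $P'U_\tau\equiv32\pi^2\tau$. On $M_j(\eps/4)$ it has the form
\[ U_\tau=\const+G_j\tau_j+\Real\sum_{q\in M_j}E_q\alpha_{q^*},\qquad \|\alpha_q\|\leq C|\tau|(M). \]
If $u\in\ker P'$, then $32\pi^2\int u\,d\tau=\mE(u,U_\tau)=0$ for all such $\tau$, so $u$ is constant.

To prove that $P'\geq0$, choose a contact form on $M$ as follows. It equals $\theta_\bH/|w|$ on the necks and wherever $|w|\leq1/2$ in a gluing chart. It equals $\theta_j$ on $M_j(3/4)$, and it interpolates with uniform bounds in between. Let $W$ be a smooth cutoff with $0\leq W\leq1$, equal to $1$ on each $M_j(2/5)$ and supported in $\bigcup M_j(1/3)$. In~\eqref{eq:pprime}, we have $R\geq0$ and $\mathcal W=0$ outside the closure of $\bigcup M_j(1/2)$. Integration by parts and interpolation therefore give
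\begin{equation}\label{eq:garding}
 \mE(u,u)\geq-C_0\int Wu^2\,dV,\qquad u\in\mP,
\end{equation}
with $C_0$ independent of $\Lambda$.

Let $u\in\mP$ satisfy $\int Wu\,dV=0$ and $\int Wu^2\,dV=1$, and put $\tau=Wu\,dV$. Then $|\tau|(M)^2\leq C\Lambda^9$. We claim that
\begin{equation}\label{eq:almost}
 \int U_\tau\,d\tau\geq-C\Lambda^{10}\eps .
\end{equation}
Since $\tau$ vanishes on the necks, near $A_q$ we have
\[ U_\tau=\const-4\tau(M^q)\log|w|+\Real(\alpha_q+\alpha_{q^*}\circ\iota). \]
This extends to the interior point $\hat q=(0,i\eps)$, which is fixed by $\iota$, and it has the same value there from both sides. Let $\hat\tau_j$ be $\tau_j$ with each atom moved from $q$ to $\hat q$. Each $\hat\tau_j$ has mass zero, and $\tau(M^q)=-\tau(M^{q^*})$. Using (E1) and (E2), we get
\[ \int U_\tau\,d\tau=\sum_j\int U_\tau\,d\hat\tau_j=\sum_j\iint G_j\,d\tau_j\,d\hat\tau_j+O\bigl(\Lambda\eps|\tau|(M)^2\bigr). \]
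Moving a source from $q$ to $\hat q$ changes its potential by $O(\eps)$ on the support of $\hat\tau_j$, except at $\hat q$ itself. There, $G_j(\hat q,q)-G_j(\hat q,\hat q)=4\log2+O(\eps)$, which has the favorable sign. Since $\iint G_j\,d\hat\tau_j\,d\hat\tau_j\geq0$ by Lemma~\ref{lem:green}, the claim follows.

Let $-\lambda$ be the infimum of $\mE(u,u)$ over all such $u$, and suppose that $\lambda>0$. By~\eqref{eq:garding}, $\lambda\leq C_0$. The form $\mathcal B(u,v)=\mE(u,v)+\lambda\int Wuv\,dV$ is nonnegative on $\{\int Wu\,dV=0\}$. Normalize $U_\tau$ to lie in this space. By~\eqref{eq:almost},
\[ \mathcal B(u,U_\tau)=32\pi^2+\lambda\int U_\tau\,d\tau\geq1 . \]
On the other hand, $\mathcal B(U_\tau,U_\tau)$ is bounded independently of $u$, by~\eqref{eq:Gbound}. The Cauchy--Schwarz inequality then bounds $\mathcal B(u,u)$ away from zero, contradicting the definition of $\lambda$. As $\mE$ is unchanged by adding constants, $P'\geq0$.
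\end{proof}

\section{Concentration on the Heisenberg group}\label{sec:conc}

In this section $\nu$ is a compactly supported positive measure on $\bH$ of mass at most one. We assume that on the ball under consideration it has a smooth density $e^u$ with respect to $dV_\bH$, and that
\begin{equation}\label{eq:local}
 u(x)=H(x)-8\int\log d(x,y)\,d\nu(y)
\end{equation}
for a smooth function $H$. Derivatives of $H$ are taken in the coordinates $(z,t)$. Let $X=z\partial_z+\bar z\partial_{\bar z}+2t\partial_t$ be the dilation field.

\begin{lem}\label{lem:kw}
Suppose that~\eqref{eq:local} holds on $B_{2s}$, where $s\leq1$, and that $|dH|\leq L$ there, where $L\geq1$. Put $m=\nu(B_s)$. Then
\begin{multline}\label{eq:kw}
 \Bigl|4m(1-m)+\int_{B_s}XH\,d\nu\Bigr|\\
 \leq CL\,\nu(B_{2s}\setminus B_s)+C\int_{B_s}\int_{\bH\setminus B_{2s}}\frac{\|x\|}{\|y\|}\,d\nu(y)\,d\nu(x).
\end{multline}
If $s=1$ and $Y$ is a fixed right-invariant field, then $|\int_{B_1}YH\,d\nu|\leq CL(1-m)$.
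\end{lem}

\begin{proof}
Let $Z$ be a contact vector field with compact support in $B_{2s}$. Integrating $\Div(e^uZ)$ and symmetrizing gives
\[ \int(\Div Z+ZH)\,d\nu=4\iint(Z_x+Z_y)\log d\;d\nu(x)\,d\nu(y). \]
The integrand on the right is bounded. To see this near the diagonal, translate $y$ to the origin and subtract a right-invariant field, which generates isometries, so that $Z(0)=0$. The $z$-component of $Z$ is then $O(\|x\|)$, and the contact condition makes its $t$-component $O(\|x\|^2)$.

Cutting off the contact Hamiltonian of $X$, we obtain a field $Z$ equal to $X$ on $B_s$. By dilation invariance, the bounds on $\Div Z$ and on the integrand are independent of $s$. On $B_s$ we have $\Div X=4$ and $(X_x+X_y)\log d=1$. For $x\in B_s$ and $y\notin B_{2s}$ we have $|X_x\log d|\leq C\|x\|/\|y\|$. This proves~\eqref{eq:kw}. The last statement follows in the same way, since $\Div Y=0$ and $(Y_x+Y_y)\log d=0$.
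\end{proof}

\begin{lem}\label{lem:bubble}
Suppose that~\eqref{eq:local} holds on $B_8$, and that the derivatives of $H$ of orders one to three are bounded by $1$ there. If $\nu(B_\delta)\geq1/4$ and $\delta$ is sufficiently small, then
\[ \nu(B_{\sqrt\delta})\geq1-C\delta,\qquad |dH(0)|\leq C\delta, \]
and the least eigenvalue of the Hessian of $z\mapsto H(z,0)$ at the origin is at most $C\delta$.
\end{lem}

\begin{proof}
\emph{Quantization.} There is a constant $k$ such that, for $p\in\overline{B_1}$ and $\rho$ small,
\begin{equation}\label{eq:quant}
 \nu(B_\rho(p))\geq\tfrac14\quad\Longrightarrow\quad\nu(B_{k\rho}(p))\geq\tfrac{15}{16}.
\end{equation}
Indeed, let $n$ be a large integer. One of the annuli $\{n^{2i}\rho\leq d(\cdot,p)<n^{2i+2}\rho\}$, $0\leq i<n$, has mass at most $1/n$. Apply~\eqref{eq:kw}, centered at $p$, with $s=n^{2i+1}\rho$. We get $m(1-m)\leq C(1/n+s)$. Since $m\geq1/4$, we may take $k=n^{2n}$.

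Let $\rho\leq\delta$ be the least radius for which a ball centered in $\overline{B_1}$ has mass at least $1/4$. By~\eqref{eq:quant}, such a ball meets $B_{k\delta}$. A translation by $O(\delta)$ does not affect the conclusions, so we may assume that this ball is $B_\rho$.

\emph{Decay.} For $s\leq1$ put
\[ \Psi(s)=s^4\exp\Bigl(H(0)-8\int\log\max(s,\|y\|)\,d\nu(y)\Bigr). \]
By~\eqref{eq:local}, $e^u\geq cs^{-4}\Psi(s)$ on $B_s$. In particular, $\Psi\leq C$. Conversely,
\begin{equation}\label{eq:jensen}
 x\in B_{4s},\quad \nu(B_{s/2}(x))\leq\tfrac14\quad\Longrightarrow\quad\nu(B_{s/4}(x))\leq C\Psi(s).
\end{equation}
To see this, note that $d(x',y)\geq c\max(s,\|y\|)$ when $x'\in B_{s/4}(x)$ and $y\notin B_{s/2}(x)$. The remaining part of the potential is handled by Jensen's inequality, since $d^{-2}$ is locally integrable.

By the minimality of $\rho$, we can apply~\eqref{eq:jensen} with $s=\rho$ at every point of $B_\rho$. Hence $\Psi(\rho)\geq c$, and so
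\begin{equation}\label{eq:lower}
 e^u\geq c\rho^{-4}\quad\text{on }B_\rho .
\end{equation}
For $s\geq k\rho$ we have $s\Psi'/\Psi=4-8\nu(B_s)\leq-7/2$, by~\eqref{eq:quant}. For $s\geq2k\rho$, we can also apply~\eqref{eq:jensen} at every point of $B_{4s}\setminus B_s$. Therefore
\[ \nu(B_{4s}\setminus B_s)\leq C(\rho/s)^{7/2},\qquad \int_{B_4}\|x\|^l\,d\nu\leq C\rho^l\quad(l=1,2,3). \]

\emph{Balancing.} After a further translation by $O(\rho)$ we have $\int_{B_1}z\,d\nu=O(\rho^3)$. Now~\eqref{eq:kw} with $s=1$ gives
\begin{equation}\label{eq:balance}
 (1-m)+\int_{B_1}XH\,d\nu\leq C\rho^3 .
\end{equation}
Since $|XH|\leq C\|x\|$, we get $1-m\leq C\rho$. Together with the decay estimate, this proves the first conclusion. The last statement of Lemma~\ref{lem:kw} then gives $|dH(0)|\leq C\rho$.

Write $H=H(0)+H_1(z)+H_2(z)+H_t(0)t+O(\|x\|^3)$, with $H_1$ linear and $H_2$ quadratic. Then
\[ XH=H_1(z)+2H_2(z)+2H_t(0)t+O(\|x\|^3). \]
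Every term except $2H_2$ has integral $O(\rho^3)$ over $B_1$. So~\eqref{eq:balance} gives $\int_{B_1}H_2\,d\nu\leq C\rho^3$. By~\eqref{eq:lower}, $\int_{B_1}|z|^2\,d\nu\geq c\rho^2$. Hence the least eigenvalue of $H_2$ is at most $C\rho$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The first Betti number of $M$ tends to infinity with $\Lambda$. By Propositions~\ref{prop:glue} and~\ref{prop:pos}, it remains to show that for large $\Lambda$ no pseudo-Einstein contact form on $M$ has constant $Q'$-curvature.

Suppose that $\widehat\theta$ is such a form. Scale it so that its volume form $\mu$ is a probability measure. Then $\widehat Q'\equiv16\pi^2\mu$, and the same is true of $\theta_\mu$. Since $\ker P'=\bR$, these two contact forms differ by a constant factor. After adding a common constant to the $c_j$, we therefore have
\[ \mu=e^{u_j}dV_j\quad\text{on }M_j(\eps/4), \]
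where $u_j$ is given by~\eqref{eq:uj} with $\sigma=\mu$. By (E1) and (E2), the last term of~\eqref{eq:uj} is $O(\Lambda^2\sqrt\eps)$.

In the chart at any point of $M_j$, the measure $\nu=\mu_j|_{B_1}$ satisfies~\eqref{eq:local} on $B_1\cap M_j(\eps/4)$, with
\begin{equation}\label{eq:H}
\begin{split}
 H&=c_j+\Phi_j+\Real\sum_{q\in M_j}E_q\alpha_{q^*}+H_0,\\
 H_0&=4\Real\int_{B_1}h(\cdot,y)\,d\mu_j(y)+\int_{M_j\setminus B_1}G_j(\cdot,y)\,d\mu_j(y)+\log\frac{dV_j}{dV_\bH}.
\end{split}
\end{equation}
By Lemma~\ref{lem:est}, $H_0$ is bounded in $C^3$ on a ball of fixed radius. By Lemma~\ref{lem:est}(2), on any chart the terms of $\Phi_j$ from all but the closest gluing point have sum $O(\Lambda e^{-cN})$.

Let $p_\star\in M_0$ be the point opposite to $q_1$ on its circle fiber, so that $\phi(p_\star,q_1)=-1$. This is the peak. Recall that $\beta_{q_1}=-\Lambda$.

\subsection*{Step 1. The mass away from the peak is not too small}
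In the chart at $p_\star$, Lemma~\ref{lem:est}(4) and~\eqref{eq:H} give
\[ H=\const+4\Lambda\log|1+e^{iw}|+O(1) \]
in $C^3$ on a fixed ball. Moreover,
\[ 4\log|1+e^{iw}|=4\log2-2|z|^2-\tfrac12t^2+O(|(z,t)|^3). \]
So $H$ has a critical point $p$ at Euclidean distance $O(1/\Lambda)$ from $p_\star$. Translate $p$ to the origin. There is then a small $s>0$, independent of $\Lambda$, such that $XH\leq-\Lambda(|z|^2+t^2)$ on $B_s(p)$. By~\eqref{eq:kw},
\[ \int_{B_s(p)}(|z|^2+t^2)\,d\mu\leq C\bigl(1-\mu(B_s(p))\bigr). \]
Put $m_\star=2^{4\Lambda}e^{c_0}$ and $\mathcal C=B_{s/2}(p_\star)\subset B_s(p)$. By~\eqref{eq:uj} and~\eqref{eq:Gbound}, $e^{u_0}\geq cm_\star$ on $B_{1/\Lambda}(p_\star)$. Therefore
\begin{equation}\label{eq:step1}
 \mu(M\setminus\mathcal C)\geq c\Lambda^{-6}m_\star .
\end{equation}

\subsection*{Step 2. The solution concentrates away from the peak}
We claim that there is $c_\star>0$, independent of $\Lambda$, such that for all $j$
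\begin{equation}\label{eq:weight}
 c_j+\Phi_j\leq\log m_\star-c_\star\Lambda\qquad\text{on }M_j(\eps/2)\setminus\mathcal C .
\end{equation}
On $M_0\setminus\mathcal C$ we have $|1-\phi(x,q_1)|\leq2-c$. The other gluing points contribute $O(\log\Lambda)$ to $\Phi_0$ on $M_0(\eps/2)$. This proves~\eqref{eq:weight} for $j=0$.

Let $j\geq1$ and $\beta=\kappa_j-1$. Average the logarithm of the identity $e^{u_j}dV_j=e^{u_0}dV_0$ over $A_{q_j}$. By~\eqref{eq:Gbound}, the averages of $G_j\mu_j$ and $G_0\mu_0$ are $O(\log\Lambda)$. On this annulus, $\Phi_j=-4\beta\log\eps+O(|\beta|)$ and $\Phi_0=4\beta\log\eps+O(|\beta|)$. Hence
\[ c_j=c_0+8\beta\log\eps+O(|\beta|+\log\Lambda). \]
For $j\geq2$ this gives $c_j+\Phi_j\leq c_0+C\log\Lambda$ on $M_j(\eps/2)$. For $j=1$ it gives $c_1+\Phi_1\leq c_0+4\Lambda\log\eps+C\Lambda\leq c_0$. This proves~\eqref{eq:weight}.

Put $\delta=e^{-c_\star\Lambda/16}$. Suppose that $\mu(B_{2\delta}(x))\leq1/4$ for all $j$ and all $x\in M_j(\eps/2)\setminus\mathcal C$. By~\eqref{eq:Gbound} and Jensen's inequality, the average of $e^{G_j\mu_j}$ over each such $B_\delta(x)$ is at most $C\delta^{-8}$. Covering by these balls with bounded overlap and using~\eqref{eq:weight}, we get
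\[ \mu(M\setminus\mathcal C)\leq C\Lambda^9\delta^{-8}e^{-c_\star\Lambda}m_\star=C\Lambda^9e^{-c_\star\Lambda/2}m_\star . \]
This contradicts~\eqref{eq:step1}. So there are $j$ and $p\in M_j(\eps/2)\setminus\mathcal C$ with $\mu(B_{2\delta}(p))>1/4$.

\subsection*{Step 3. Concentration away from the peak is impossible}
Fix a small $r>0$, independent of $\Lambda$, to be specified below. If $p\in B_r(q)$ for a gluing point $q$, we use the chart at $q$. Otherwise we use the chart at $p$. In either case there is a fixed $n$ such that the derivatives of $H$ of orders one to three, in coordinates centered at $p$, are bounded by $\Lambda^n$ on the ball of radius $8\Lambda^{-n}$. Dilate by $\Lambda^n$ and apply Lemma~\ref{lem:bubble}. Since $\delta$ is exponentially small, we obtain:
\begin{enumerate}
\item[(a)] all but $O(e^{-c\Lambda})$ of the mass of $\mu$ lies within distance $e^{-c\Lambda}$ of $p$;
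\item[(b)] $|dH(p)|\leq e^{-c\Lambda}$;
\item[(c)] the Hessian of $H$ in $z$ at $p$ has an eigenvalue at most $e^{-c\Lambda}$.
\end{enumerate}

Suppose first that $p\in B_r(q)$. By~\eqref{eq:H}, (E1) and (E2),
\[ H=\const-4\beta_q\log|w|+\Real(\alpha_{q^*}\circ\iota)+H', \]
where $|dH'|\leq C|\beta_q|$; here we use $|\beta_q|\geq1/2$. The inversion $\iota$ sends $X$ to $-X$, and $|w|>\eps/2$ at $p$. Hence
\[ XH(p)=-8\beta_q+O(r|\beta_q|)+O(\Lambda\sqrt\eps). \]
We fix $r$ so small that this contradicts (b).

Suppose now that $p$ lies in no $B_r(q)$. Let $q$ be the closest gluing point of $M_j$, measured in the base, and put $\beta=\beta_q$. Let $\phi_0$ and $a$ be given by Lemma~\ref{lem:est}(4) for the closest lift of $q$. Then $|1-\phi_0|\geq c$. By (a), (E2) and Lemma~\ref{lem:est},
\[ H=\const+4\log\Bigl|\frac{w}{1-e^{iw}}\Bigr|-4\beta\log\bigl|1-\phi_0e^{iw+2\bar az}\bigr|+O(\Lambda^{-3}) \]
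in $C^2$ near the origin. The first logarithmic term is $2|z|^2+O(|w|^2)$. Put $b=4\beta\phi_0/(1-\phi_0)$. Up to errors $O(\Lambda^{-3})$ in the coefficients, the linear part of $H$ is $2\Real(b\bar az)-t\Imag b$, and its quadratic part in $z$ is
\[ (2-\Real b)|z|^2+2\Real\frac{b\bar a^2z^2}{1-\phi_0}. \]
By (b),
\begin{equation}\label{eq:crit}
 |\Imag b|+|ab|\leq C\Lambda^{-3}.
\end{equation}
It follows that $|a^2b|=o(1)$. For $|a|\leq\Lambda$ this is a consequence of~\eqref{eq:crit}, and for $|a|\geq\Lambda$ it follows from $|b|\leq C\Lambda e^{-|a|^2}$. So (c) gives $\Real b\geq2-o(1)$.

Returning to~\eqref{eq:crit}, we find that $|a|\leq C\Lambda^{-3}$, and so $|\phi_0|=1-O(\Lambda^{-6})$. Therefore
\[ \Real b=-2\beta+2\beta\,\frac{1-|\phi_0|^2}{|1-\phi_0|^2}=-2\beta+o(1), \]
and $\beta\leq-1+o(1)$. The only gluing point with $\beta_q<-1/2$ is $q_1\in M_0$. Finally, $\Imag b=4\beta\Imag\phi_0/|1-\phi_0|^2$ tends to zero, so $\phi_0=-1+o(1)$. Thus $\phi(p,p_\star)=1+o(1)$, which means that $p\in\mathcal C$ for large $\Lambda$. This contradicts the choice of $p$ and proves Theorem~\ref{thm:main}. \qed

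\end{document}
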